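# Sharp total variation rates, Edgeworth expansions and local limit theorems for equilibria of Markov population processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium distribution of a density dependent Markov jump process on $\mathbb Z^d$ near a stable fixed point. Assuming only second moments of the jumps, we determine its total variation distance from the discrete normal distribution, up to constant factors and an additive $O(n^{-1/2})$. Under higher moment and smoothness conditions we prove Edgeworth expansions of every order, in total variation and for point probabilities. These results sharpen the translated Poisson theorem of Socoll and Barbour. They also remove the logarithmic factors from their local limit theorem and from the multivariate equilibrium bound of Barbour, Luczak and Xia.

## 1. Introduction

Consider the Markov process on $\mathbb Z^d$ with transitions
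$$y\to y+j\quad\text{at rate }n\lambda_j(y/n),\qquad j\in\mathbb Z^d\setminus\{0\},$$
whose drift $F=\sum_j j\lambda_j$ has a stable zero $c$. Its equilibrium distribution is approximately normal around $nc$.

### Previous results

The best bounds known to me in this generality are the following.

* **Total variation, $d=1$.** Socoll and Barbour [SB1] proved a translated Poisson approximation with error $O(n^{-\alpha/2})$. They assume a moment of order $2+\alpha$ for the jumps, $0<\alpha\le1$, and that the rate of the jump $+1$ is bounded below.
* **Point probabilities, $d=1$.** Under essentially the same assumptions, they obtained the error $O(n^{-(1+\alpha)/2}\sqrt{\log n})$ in [SB2].
* **Total variation, $d\ge1$.** Barbour, Luczak and Xia [BLX] obtained a discrete normal approximation with error $O(n^{-1/2}\log n)$. They assume finitely many jumps and $C^2$ rates, and restrict the process to a small ellipsoid around $nc$. They also track the dependence on $d$, which we do not.

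Higher order corrections to the distribution are known formally as van Kampen's system size expansion; see [TG]. There are rigorous expansions for expectations of smooth functions [GBT], and higher order diffusion approximations for particular models [BDF]. Quasi-equilibria and convergence to them are studied in [BP] and [BBL].

### What is new

We work in any dimension and allow infinitely many jumps. The jumps need only generate $\mathbb Z^d$ as a group.

1. Theorem 1 gives matching upper and lower bounds in total variation under a second moment condition. It yields necessary and sufficient conditions for the rate $O(n^{-\alpha/2})$. In the setting of [BLX] it gives $O(n^{-1/2})$.
2. Theorem 2 gives expansions of every order in total variation. It also identifies the exact constant multiplying $n^{-1/2}$.
3. Theorem 3 gives the corresponding local limit theorems. In particular, it removes the factor $\sqrt{\log n}$ from [SB2].

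The main tool is a stability inequality for the forward equation that is uniform in $n$ (Proposition 5). It reduces all three results to Taylor expansion of an explicit smooth function. Applying the generator of the chain to the approximating distribution is in the spirit of [BLX] and of Braverman's prelimit approach [Br]. Other borrowed ideas are credited where they are used.

## 2. Results

### Assumptions

Let $\Omega\subset\mathbb R^d$ contain a ball $K=\{|z-c|\le\delta_0\}$, where $0<\delta_0\le1$. Let $\lambda_j:\Omega\to[0,\infty)$, and put
$$S_n=\mathbb Z^d\cap n\Omega,\qquad F=\sum_j j\lambda_j,\qquad \sigma^2=\sum_j jj^T\lambda_j .$$
The following assumptions hold throughout.

**(B1)** For some real $r\ge2$, we have $\lambda_j(z)\le c_j(1+|z-c|)$ on $\Omega$, with $\sum_j|j|^rc_j<\infty$. Each $\lambda_j$ is $C^1$ on $K$, and $K_0:=\sum_j|j|\sup_K|\nabla\lambda_j|<\infty$.

**(B2)** $F(c)=0$, and all eigenvalues of the Jacobian $A=DF(c)$ have negative real part.

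**(B3)** The set $\{j:\lambda_j(c)>0\}$ generates the group $\mathbb Z^d$.

**(B4)** There is $W\in C^2(\mathbb R^d)$, with bounded second derivatives and $W(z)\asymp|z-c|^2$, such that for each $\eta>0$ there is $a_\eta>0$ with
$$F(z)\cdot\nabla W(z)\le-a_\eta|z-c|\qquad(z\in\Omega,\ |z-c|\ge\eta).$$

We let $\pi_n$ be a probability distribution on $S_n$ of either of two kinds.

**(I)** No jump of positive rate leaves $S_n$, and $\pi_n$ is a stationary distribution of the process.

**(II)** $\Omega=\{W\le w_0\}$ for some $w_0>0$, and $\pi_n$ is any distribution satisfying
$$\sum_{j:\,y-j\in S_n}\pi_n(y-j)\lambda_j\Big(\frac{y-j}{n}\Big)\le\pi_n(y)\sum_j\lambda_j\Big(\frac yn\Big),\qquad y\in S_n. \tag{1}$$

Inequality (1) also holds in case (I), by the balance equations. All statements are for sufficiently large $n$. Positive constants $C$ and $a$ may change from line to line. They never depend on $n$ or on the choice of $\pi_n$.

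By (B3), $\sigma^2(c)$ is positive definite. Let $\Sigma$ be the positive definite solution of $A\Sigma+\Sigma A^T+\sigma^2(c)=0$, and let $\varphi$ be the $N(0,\Sigma)$ density. Then
$$2x^T\Sigma^{-1}Ax=-x^T\Sigma^{-1}\sigma^2(c)\Sigma^{-1}x\le-a|x|^2. \tag{2}$$

Case (II) needs no assumptions away from $c$. Indeed, by (2), condition (B4) is automatic for $W(z)=(z-c)^T\Sigma^{-1}(z-c)$ and small $w_0$. This case covers:

* the restricted process of [BLX];
* processes returned to $S_n$ when they leave it, as in [BP];
* any stationary or quasi-stationary distribution on a larger state space, conditioned on $S_n$.

Let $\mathrm{DN}_n(y)$ be the $N(nc,n\Sigma)$ probability of the unit cube centred at $y\in\mathbb Z^d$. We write $d_{TV}(\mu,\nu)=\frac12\|\mu-\nu\|_1$.

### The exact order of the error

Define
$$\Delta_n=\sum_j\lambda_j(c)|j|^2\min\Big(1,\frac{|j|^2}{n}\Big)+\frac1{\sqrt n}\max_{|\theta|=1}\Big|\sum_{|j|\le\sqrt n}\lambda_j(c)(\theta\cdot j)^3\Big|.$$
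We use the following smoothness condition.

**(S)** Each $\lambda_j$ is $C^2$ on $K$, and $\sum_j\big(|j|^2|\nabla\lambda_j(c)|+|j|\sup_K|\nabla^2\lambda_j|\big)<\infty$.

**Theorem 1.** *Assume (S); the value $r=2$ is allowed. Then*
$$d_{TV}(\pi_n,\mathrm{DN}_n)+n^{-1/2}\ \asymp\ \Delta_n+n^{-1/2}.$$
*Consequently, for $0<\alpha<1$, the distance is $O(n^{-\alpha/2})$ if and only if*
$$\sum_{|j|>R}|j|^2\lambda_j(c)=O(R^{-\alpha}). \tag{3}$$
*It is $O(n^{-1/2})$ if and only if (3) holds with $\alpha=1$ and the tensors $\sum_{|j|\le R}j^{\otimes3}\lambda_j(c)$ are bounded in $R$.*

This is an analogue, for equilibria and in total variation, of theorems of Ibragimov [I] and Hall [H] on sums of independent random variables.

### Expansions

For an integer $k\ge0$ and $\alpha\in[0,1]$, consider the following condition.

**H$(k,\alpha)$** We have $r\ge k+2+\alpha$. Each $\lambda_j$ is $C^{k+1}$ on $K$, and
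$$\sum_j|j|^{k+2+\alpha-l}|\nabla^l\lambda_j(c)|<\infty\qquad(1\le l\le k+1).$$
Moreover, $|\nabla^{k+1}\lambda_j(z)-\nabla^{k+1}\lambda_j(c)|\le M_j|z-c|^\alpha$ on $K$, with $\sum_j|j|M_j<\infty$.

Put $p_{j,l}(x)=\nabla^l\lambda_j(c)[x,\dots,x]/l!$, and for $0\le m\le k$ define
$$\mathcal M_mf=\sum_{\substack{l+b=m+2\\ l\ge0,\ b\ge1}}\ \sum_j\frac{(-j\cdot\nabla)^b}{b!}\,(p_{j,l}f).$$
Lemma 8 shows that there are unique polynomials $P_0=1,P_1,\dots,P_k$ with
$$\sum_{i=0}^m\mathcal M_i(P_{m-i}\varphi)=0,\qquad\int P_m\varphi=0\qquad(1\le m\le k). \tag{4}$$
This is the recursion of the system size expansion. Set
$$G_{n,k}(y)=n^{-d/2}\varphi(x)\sum_{m=0}^kn^{-m/2}P_m(x),\qquad x=\frac{y-nc}{\sqrt n}.$$

**Theorem 2.** *Under H$(k,\alpha)$,*
$$\|\pi_n-G_{n,k}\|_1=O(n^{-(k+\alpha)/2}).$$
*If $\alpha=0$, the error is $o(n^{-k/2})$. In particular, under (S) with $r\ge3$,*
$$\lim_{n\to\infty}\sqrt n\;d_{TV}(\pi_n,\mathrm{DN}_n)=\frac12\int|P_1|\varphi .$$

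The first correction is explicit:
$$P_1\varphi=-\kappa_1\cdot\nabla\varphi-\tfrac16\kappa_3(\nabla)\varphi, \tag{5}$$
where
$$\kappa_1=-\tfrac12A^{-1}\sum_jj\operatorname{tr}\big(\Sigma\nabla^2\lambda_j(c)\big),\qquad \kappa_3(\xi)=\int_0^\infty\Gamma(e^{tA^T}\xi)\,dt,$$
$$\Gamma(\xi)=\sum_j\Big\{\lambda_j(c)(j\cdot\xi)^3+3(j\cdot\xi)^2\,\nabla\lambda_j(c)\cdot\Sigma\xi+3(j\cdot\xi)\,\nabla^2\lambda_j(c)[\Sigma\xi,\Sigma\xi]\Big\}.$$

### Point probabilities

Let $\gamma_n=\int_0^1(1+nt)^{-d/2}dt$. Its order is $n^{-1/2}$ for $d=1$, $n^{-1}\log n$ for $d=2$, and $n^{-1}$ for $d\ge3$.

**Theorem 3.** *Under (S), put $k=0$ and $\varepsilon_n=\Delta_n+n^{-1/2}$. Alternatively, under H$(k,\alpha)$, put $\varepsilon_n=n^{-(k+\alpha)/2}$. In either case,*
$$\|\pi_n-G_{n,k}\|_\infty\le C\big(n^{-d/2}\varepsilon_n+n^{1-r}\big).$$
*For some $\eta>0$, the term $n^{1-r}$ can be replaced by $\gamma_nn^{1-r}$ on the set $|y-nc|\le\eta n$.*

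Under H$(k,\alpha)$ the uniform error is therefore $O(n^{-(d+k+\alpha)/2})$ whenever $2r\ge d+k+2+\alpha$. This is automatic if $d\le k+2+\alpha$. It holds in every dimension if there are finitely many jumps.

**Remark.** Some term depending on $r$ is necessary. In case (II), let $\lambda_j$ be constant for large $|j|$, with $\sum_{|j|>R}\lambda_j\asymp R^{-r}(\log R)^{-2}$. Redirect every jump that leaves $S_n$ to a point $y_0$ nearest to $nc$. From every state, such jumps have total rate at least $an^{1-r}(\log n)^{-2}$. Balance at $y_0$ then gives $\pi_n(y_0)\ge an^{-r}(\log n)^{-2}$, which is much larger than $n^{-d/2}$ if $d>2r$.

### The translated Poisson theorem

Let $d=1$ and $v=\Sigma=\sigma^2(c)/(2|F'(c)|)$. The approximation used in [SB1, SB2] is
$$\mathrm{TP}_n=\mathrm{Po}(nv)*\delta_{\lfloor nc\rfloor-\lfloor nv\rfloor}.$$
The assumptions of either paper imply (B1)–(B4) and (S), in case (I), with $\Omega=\mathbb R$, $W=(z-c)^2$ and $r=2+\alpha$. Here their A1 is read, as in the proofs in [SB1], as including $(z-c)F(z)<0$ for $z\ne c$. Condition (S) follows from their bounds $|\lambda_j'|\le L_1\lambda_j(c)$ and $|\lambda_j''|\le L_2|j|\lambda_j(c)$ on $K$.

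**Corollary 4.** *Let $d=1$ and assume (S). Then*
$$d_{TV}(\pi_n,\mathrm{TP}_n)+n^{-1/2}\asymp\Delta_n+n^{-1/2},\qquad\|\pi_n-\mathrm{TP}_n\|_\infty\le Cn^{-1/2}(\Delta_n+n^{-1/2}).$$

*(a) If $r=2+\alpha$ with $0\le\alpha<1$, the total variation error is $o(n^{-\alpha/2})$ and the local error is $o(n^{-(1+\alpha)/2})$.*

*(b) If $r\ge3$, the local error is $O(n^{-1})$, and*
$$\sqrt n\,d_{TV}(\pi_n,\mathrm{TP}_n)=\frac12\,\mathbb E\Big|\frac{\kappa_1-s_n}{\sqrt v}\,Y+\frac{\kappa_3-v}{6v^{3/2}}(Y^3-3Y)\Big|+o(1).$$
*Here $Y$ is standard normal, $s_n=(nv-\lfloor nv\rfloor)-(nc-\lfloor nc\rfloor)$, and*
$$\kappa_1=\frac{vF''(c)}{2|F'(c)|},\qquad\kappa_3=\frac{\sum_jj^3\lambda_j(c)+3v(\sigma^2)'(c)+3v^2F''(c)}{3|F'(c)|}.$$

**Example.** Take the group birth process of [SB1] on $\Omega=[0,\infty)$. Its rates are $\lambda_{-1}(z)=\nu z$ and $\lambda_j(z)=\iota\mathbf 1_{\{j=1\}}+bq_jz$ for $j\ge1$, where $\iota,b>0$. Let $m_i$ be the $i$th moment of the distribution $(q_j)$, and assume $\nu>bm_1$. If $m_3<\infty$, then
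$$\kappa_3-v=\frac{b\{c(m_3-m_1)+3v(m_1+m_2)\}}{3(\nu-bm_1)}>0,$$
so the total variation error has exact order $n^{-1/2}$. If instead $q_j\asymp j^{-3-\alpha}$, its exact order is $n^{-\alpha/2}$ for $0<\alpha<1$, and $n^{-1/2}\log n$ for $\alpha=1$.

## 3. The stability inequality

Put $h=n^{-1/2}$. We identify $y\in\mathbb Z^d$ with the point $x=h(y-nc)$ of $\Lambda=h(\mathbb Z^d-nc)$, so that $y/n=c+hx$. Write
$$B_\delta=\{x\in\Lambda:h|x|\le\delta\},\qquad\langle\mu,f\rangle=\sum_{x\in\Lambda}\mu(x)f(x),\qquad\|\mu\|_*=\sum_{x\in\Lambda}(1+|x|)|\mu(x)|.$$
On $B_{\delta_0}$ the generator is
$$Lf(x)=n\sum_j\lambda_j(c+hx)\,[f(x+hj)-f(x)].$$
For a signed measure $\mu$ supported in $B_{\delta_0}$, define on all of $\Lambda$
$$\mu L(x)=n\sum_j\big[\lambda_j(c+h(x-hj))\,\mu(x-hj)-\lambda_j(c+hx)\,\mu(x)\big], \tag{6}$$
where a product is zero if its factor $\mu$ is zero. Then $\langle\mu L,f\rangle=\langle\mu,Lf\rangle$ for $f$ of at most linear growth. In particular, $\langle\mu L,1\rangle=0$.

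**Proposition 5.** *There is $\delta\in(0,\delta_0]$ such that, for all large $n$, every signed measure $\mu$ supported in $B_\delta$ satisfies*
$$\|\mu\|_*\le C\big(\|\mu L\|_*+|\langle\mu,1\rangle|\big). \tag{7}$$
*Moreover, for any decomposition $\mu L=\rho_1+\rho_2$,*
$$\|\mu\|_\infty\le C\big(h^d\|\mu\|_1+\|\rho_1\|_\infty+\gamma_n\|\rho_2\|_1\big). \tag{8}$$

### Proof of (7)

Put $\rho=\mu L$, and let
$$L_0u=Ax\cdot\nabla u+\tfrac12\operatorname{tr}(\sigma^2(c)\nabla^2u)$$
be the Ornstein–Uhlenbeck generator. By (B1),
$$\omega(\delta):=\sup_{|z-c|\le\delta}\big(|DF(z)-A|+|\sigma^2(z)-\sigma^2(c)|\big)\to0\quad(\delta\to0),$$
$$b_n:=\sum_jc_j|j|^2\min(1,h|j|)\to0\quad(n\to\infty).$$
For $x\in B_\delta$ we have $|h^{-1}F(c+hx)-Ax|\le\omega(\delta)|x|$. Taylor's formula therefore gives
$$|Lu(x)-Ax\cdot\nabla u(x)|\le\omega(\delta)|x||\nabla u(x)|+C\|\nabla^2u\|_\infty. \tag{9}$$
If the derivatives of $u$ of orders $1,2,3$ are bounded by $M$, it also gives
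$$|Lu(x)-L_0u(x)|\le CM(\omega(\delta)+b_n)(1+|x|). \tag{10}$$
The constants in this proof do not depend on $\delta$, provided $\delta$ is small.

*Step 1: removing the weight.* Let $V(x)=(1+x^T\Sigma^{-1}x)^{1/2}$. Its first and second derivatives are bounded. By (2) and (9), for small $\delta$,
$$LV\le C-a(1+|x|)\quad\text{on }B_\delta.$$
The triangle inequality in (6) gives $|\mu|L\ge-|\rho|$ pointwise; this is a discrete form of Kato's inequality. Pairing it with $V$ gives $-\langle|\mu|,LV\rangle\le\langle|\rho|,V\rangle$. Hence
$$\|\mu\|_*\le C_1(\|\mu\|_1+\|\rho\|_*). \tag{11}$$

*Step 2: smoothing.* Let $\bar L$ and $U_t$ be the generator and semigroup of the random walk that jumps by $hj$ at the constant rate $n\lambda_j(c)$. We claim that, for $|f|\le1$,
$$\sup_x|U_tf(x+hj)-U_tf(x)|\le Ch|j|t^{-1/2},\qquad j\in\mathbb Z^d,\ t>0. \tag{12}$$
As in [SB1], the smoothness comes from a Poisson component. If $\lambda_j(c)>0$, the walk at time $t$ has an independent summand $hjX$, where $X\sim\mathrm{Po}(m)$ and $m=nt\lambda_j(c)$. The left side of (12) is then at most
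$$\|\mathrm{Po}(m)-\mathrm{Po}(m)*\delta_1\|_1=\mathbb E|1-X/m|\le m^{-1/2}.$$
That left side is subadditive and even in $j$. By (B3), each coordinate vector is a finite integer combination of jumps with $\lambda_j(c)>0$. This proves (12).

By (12) and (B1),
$$|(L-\bar L)U_tf(x)|\le CK_0|x|t^{-1/2}\qquad(x\in B_\delta).$$
Take $f=\operatorname{sgn}\mu$ and $\tau\in(0,1)$. Then
$$\|\mu\|_1=\langle\mu,U_\tau f\rangle-\int_0^\tau\langle\mu,\bar LU_tf\rangle\,dt\le\langle\mu,U_\tau f\rangle+\|\rho\|_1+C\sqrt\tau\,\|\mu\|_*. \tag{13}$$

*Step 3: smooth test functions.* By (12), $U_\tau f$ is Lipschitz on $\Lambda$ with constant $C\tau^{-1/2}$. Extend it to a function $\mathbb R^d\to[-1,1]$ with the same Lipschitz constant, and mollify at scale $\tau$. The resulting function $\tilde f$ satisfies $|\tilde f|\le1$, and $|\tilde f-U_\tau f|\le C\sqrt\tau$ on $\Lambda$. Its first three derivatives are bounded by a constant $C_\tau$ independent of $n$ and $f$.

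We use the generator solution of Stein's equation [Ba, G]. Let $O_t$ be the semigroup of $L_0$, and put
$$u=-\int_0^\infty\Big(O_t\tilde f-\int\tilde f\varphi\Big)dt,\qquad\text{so that}\qquad L_0u=\tilde f-\int\tilde f\varphi .$$
Here $O_t\tilde f(x)=\mathbb E\tilde f(e^{tA}x+\xi_t)$ for a Gaussian vector $\xi_t$, and $e^{tA}$ decays exponentially. So the derivatives of $u$ of orders $1,2,3$ are bounded by $C_\tau$. After subtracting $u(0)$, we also have $|u(x)|\le C_\tau|x|$. Now
$$\langle\mu,\tilde f\rangle=\langle\mu,1\rangle\int\tilde f\varphi+\langle\rho,u\rangle+\langle\mu,(L_0-L)u\rangle.$$
Together with (10) and (13), this gives
$$\|\mu\|_1\le|\langle\mu,1\rangle|+C_\tau\|\rho\|_*+\big[C\sqrt\tau+C_\tau(\omega(\delta)+b_n)\big]\|\mu\|_*.$$
Choose first $\tau$ small, then $\delta$ small, and then $n$ large, so that the bracket is at most $1/(2C_1)$. Substitution in (11) proves (7). ∎

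### Proof of (8)

We use Nash's method [N]. Decrease $\delta$ so that, for a finite set $J_0$ generating $\mathbb Z^d$, the rates $\lambda_j$ with $j\in J_0$ are bounded below on $|z-c|\le\delta$.

Write $B=B_\delta$. Let $Q$ be the $B\times B$ generator matrix of the process killed on leaving $B$, and let $H_t=e^{tQ}$. Put
$$\beta^\pm(x)=n\sum_{j:\,x\pm hj\notin B}\lambda_j(c+hx).$$
The row sum of $Q$ at $x$ is $-\beta^+(x)$. The column sum at $x$ is
$$n\sum_{j:\,x-hj\in B}\big[\lambda_j(c+hx-j/n)-\lambda_j(c+hx)\big]-\beta^-(x)\le K_0-\beta^-(x).$$
Hence the nonnegative matrix $\tilde H_t=e^{-K_0t}H_t$ has all row and column sums at most $1$.

Let $f$ be a function on $B$, extended by zero, and put $\mathcal E(f)=\sum_{i=1}^d\|f(\cdot+he_i)-f\|_2^2$. Expanding the squares and using the row and column sums, we get
$$\begin{aligned}-2\langle f,Qf\rangle+K_0\|f\|_2^2&\ge\sum_{x,x'\in B}Q(x,x')(f(x')-f(x))^2+\sum_{x\in B}(\beta^+(x)+\beta^-(x))f(x)^2\\&\ge an\sum_{j\in J_0}\|f(\cdot+hj)-f\|_2^2\ \ge\ an\,\mathcal E(f).\end{aligned}$$
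The last step uses that $J_0$ generates $\mathbb Z^d$.

Splitting Plancherel's integral at frequency $R$ gives $\|f\|_2^2\le CR^d\|f\|_1^2+CR^{-2}\mathcal E(f)$. Optimising over $R>0$ gives Nash's inequality,
$$\|f\|_2^{2+4/d}\le C\,\mathcal E(f)\,\|f\|_1^{4/d}.$$
If $\|f\|_1=1$, it follows that $m(t)=\|\tilde H_tf\|_2^2$ satisfies $m(0)\le1$ and $m'\le-an\,m^{1+2/d}$. Thus $m(t)\le C(1+nt)^{-d/2}$. The same argument applies to the transpose of $\tilde H_t$. Applying Cauchy–Schwarz to $H_t=H_{t/2}H_{t/2}$ gives
$$H_t(x,x')\le C(1+nt)^{-d/2},\qquad0\le t\le1.$$

Finally, $\mu Q$ is the restriction of $\mu L$ to $B$, so
$$\mu=\mu H_1-\int_0^1(\rho_1+\rho_2)|_B\,H_t\,dt.$$
Use the pointwise bound on $H_t$ for the terms with $\mu$ and $\rho_2$. Use the column sum bound for the term with $\rho_1$. This proves (8). ∎

From now on $\delta$ is fixed as in Proposition 5, and $\eta=\delta/3$.

## 4. Localising the equilibrium distribution

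**Lemma 6.** *For each $\epsilon>0$, $\ \pi_n\{y:|y/n-c|>\epsilon\}=O(n^{1-r})$.*

*Proof.* We work in the variable $z=y/n$. Fix $w>0$. Choose a smooth convex nondecreasing function $\phi$ with $\phi=0$ on $(-\infty,2w]$ and $\phi'=1$ on $[3w,\infty)$. Then $f=\phi\circ W$ has bounded second derivatives and $0\le f\le W$. For $z\in\Omega$,
$$\mathcal Af(z):=n\sum_j\lambda_j(z)[f(z+j/n)-f(z)]\le\phi'(W(z))\,F(z)\cdot\nabla W(z)+\frac Cn(1+|z-c|).$$
By (B4), for large $n$ this is at most $-a$ on $\{W>3w\}$, and at most $C/n$ on $\{w<W\le3w\}$.

If $W(z)\le w$, then $f(z)=0$, and $f(z+j/n)=0$ unless $|j|\ge an$. Hence $f(z+j/n)\le C(|j|/n)^r$ for all $j$, and $\mathcal Af(z)\le Cn^{1-r}$. Altogether,
$$\mathcal Af\le-a\mathbf 1_{\{W>3w\}}+Cn^{-1}\mathbf 1_{\{W>w\}}+Cn^{1-r}. \tag{14}$$

We claim that $\pi_n(\mathcal Af)\ge0$.

In case (II), $\pi_n(\mathcal Af)$ is the sum, over all lattice points, of $f$ times the net probability flow into that point. This flow is nonpositive on $S_n$ by (1), is nonnegative off $S_n$, and has total zero. Also $f\le\phi(w_0)$ on $\Omega$ and $f\ge\phi(w_0)$ off $\Omega$. The claim follows.

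In case (I) we use a standard argument; compare [GZ]. The function $f$ has bounded sublevel sets, and $\mathcal Af\le C_0$ for some $C_0>0$. So the process $z_t$ does not explode. Put $u=C_0-\mathcal Af\ge0$. Dynkin's formula, stopped on leaving finite sets, and monotone convergence give
$$\mathbb E_z\int_0^tu(z_s)\,ds\le f(z)+C_0t.$$
By stationarity, $\pi_n(u\wedge M)\le\pi_n\big(M\wedge(C_0+f/t)\big)$. Let $t\to\infty$ and then $M\to\infty$. We get $\pi_n(u)\le C_0$, which is the claim.

Integrating (14) now gives, for every $w>0$ and large $n$,
$$\pi_n(W>3w)\le C_w\big(n^{-1}\pi_n(W>w)+n^{1-r}\big).$$
Apply this $\lceil r\rceil$ times, starting from a sufficiently small $w$. ∎

In case (I), inequality (14) and Foster's criterion also show that a stationary distribution exists for large $n$.

**Lemma 7.** *There is $t\in[2\eta,3\eta]$, depending on $\pi_n$, such that $\tilde\pi=\pi_n\mathbf 1_{B_t}$ satisfies*
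$$\|\pi_n-\tilde\pi\|_1+\|\tilde\pi L\|_1\le Cn^{1-r},\qquad\|\tilde\pi L\|_*\le Cn^{3/2-r}.$$

*Proof.* The bound on $\|\pi_n-\tilde\pi\|_1$ follows from Lemma 6. For $t\in[2\eta,3\eta]$, define the weighted exit flow
$$\Phi(t)=n\sum_{x\in B_t}\pi_n(x)\sum_{j:\,x+hj\notin B_t}\lambda_j(c+hx)\,(1+|j|/n).$$
By (1), $\tilde\pi L\le0$ on $B_t$. Off $B_t$, it is the nonnegative flow arriving from $B_t$. Its total mass is zero, so $\|\tilde\pi L\|_1\le2\Phi(t)$. For $x\in B_t$,
$$1+|x|\le2\sqrt n,\qquad1+|x+hj|\le2\sqrt n\,(1+|j|/n).$$
Therefore $\|\tilde\pi L\|_*\le4\sqrt n\,\Phi(t)$.

Jumps with $|j|>\eta n$ contribute at most $Cn^{1-r}$ to $\Phi(t)$, by (B1). A pair $(x,j)$ with $|j|\le\eta n$ contributes only if $h|x|>\eta$, and only for $t$ in an interval of length at most $|j|/n$. By Lemma 6,
$$\int_{2\eta}^{3\eta}\Phi(t)\,dt\le Cn^{1-r}+C\,\pi_n(h|x|>\eta)\sum_j|j|c_j\le Cn^{1-r}.$$
So $\Phi(t)\le Cn^{1-r}$ for some $t$. ∎

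## 5. Approximate solutions of the forward equation

**Lemma 8.** *Under H$(k,\alpha)$, the system (4) has a unique polynomial solution. If $k\ge1$, then $P_1$ is given by (5).*

*Proof.* The operator $\mathcal M_0$ is the adjoint of $L_0$:
$$\mathcal M_0f=\tfrac12\operatorname{tr}(\sigma^2(c)\nabla^2f)-\operatorname{div}(fAx),\qquad\mathcal M_0\varphi=0.$$
For directional derivatives, $\mathcal M_0\partial_v=\partial_v\mathcal M_0+\partial_{Av}$. Hence, for every polynomial $q$,
$$\mathcal M_0\big(q(\nabla)\varphi\big)=\tilde q(\nabla)\varphi,\qquad\tilde q(\xi)=A^T\xi\cdot\nabla q(\xi).$$
Every polynomial multiple of $\varphi$ is uniquely of the form $q(\nabla)\varphi$, and its integral is $q(0)$. On polynomials vanishing at $0$, the map $q\mapsto\tilde q$ is invertible, with inverse
$$q(\xi)=-\int_0^\infty\tilde q(e^{tA^T}\xi)\,dt.$$
Each $\mathcal M_i$ maps polynomial multiples of $\varphi$ to polynomial multiples of $\varphi$ with integral zero. So (4) can be solved recursively and uniquely.

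Finally, use $x\varphi=-\Sigma\nabla\varphi$ and $x_ix_l\varphi=(\Sigma\nabla)_i(\Sigma\nabla)_l\varphi+\Sigma_{il}\varphi$. These give
$$\mathcal M_1\varphi=-\tfrac16\Gamma(\nabla)\varphi+A\kappa_1\cdot\nabla\varphi,$$
and solving $\mathcal M_0(P_1\varphi)=-\mathcal M_1\varphi$ yields (5). ∎

### A norm for the remainders

For continuous $f$ on $\mathbb R^d$, put
$$N(f)=\int(1+|x|)\sup_{|x'-x|\le1}|f(x')|\,dx.$$
For $f\in C^b$, put $N_b(f)=\sum_{i=0}^bN(|\nabla^if|)$. Comparison with the cubes of side $h$ centred on $\Lambda$ gives
$$\|f\|_\infty+h^d\|f\|_*\le CN(f),\qquad\Big|h^d\sum_\Lambda f-\int f\Big|\le ChN_1(f). \tag{15}$$
Also $N(f(\cdot-v))\le(1+|v|)N(f)$. Define the Taylor remainders
$$R_b(v)f=f(\cdot-v)-\sum_{i=0}^b\frac{(-v\cdot\nabla)^i}{i!}f.$$
They satisfy
$$\begin{aligned}N(R_0(v)f)&\le C|v|\,N_1(f),\\ N(R_b(v)f)&\le C|v|^b\min(1,|v|)\,N_{b+1}(f)\qquad(b\ge1).\end{aligned} \tag{16}$$
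For $|v|\le1$ this follows from the integral form of the remainder. For $|v|>1$, bound each term separately.

### Reduction to a residual

Put $\psi=\sum_{m=0}^kh^mP_m\varphi$, so that $G_{n,k}=h^d\psi$ on $\Lambda$. Fix a smooth function $\chi$ that equals $1$ on $\{|z|\le\eta\}$ and is supported in $\{|z|<2\eta\}$. Set
$$g(x)=\chi(hx)\psi(x).$$
Every Schwartz seminorm of $g$ is bounded in $n$. Every Schwartz seminorm of $g-\psi$ is $O(h^M)$ for all $M$. Define $gL$ on all of $\mathbb R^d$ by formula (6), and put
$$E_n=N(gL)+n^{3/2-r}.$$

**Lemma 9.** *We have*
$$\|\pi_n-G_{n,k}\|_1\le CE_n,\qquad\|\pi_n-G_{n,k}\|_\infty\le C(h^dE_n+n^{1-r}),$$
$$\sup_{B_\eta}|\pi_n-G_{n,k}|\le C(h^dE_n+\gamma_nn^{1-r}).$$

*Proof.* Let $\mu=\tilde\pi-h^dg$ on $\Lambda$. It is supported in $B_\delta$. By Lemma 7,
$$\|\pi_n-G_{n,k}-\mu\|_1\le Cn^{1-r},\qquad\pi_n-G_{n,k}=\mu\ \text{ on }B_\eta. \tag{17}$$
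Poisson summation and $\int\psi=1$ give $h^d\sum_\Lambda g=1+O(h^M)$ for all $M$. Thus $|\langle\mu,1\rangle|\le Cn^{1-r}$.

Now $\mu L=\tilde\pi L-h^dgL$. By (7), (15) and Lemma 7, $\|\mu\|_*\le CE_n$. Applying (8) with $\rho_1=-h^dgL$ and $\rho_2=\tilde\pi L$ gives
$$\|\mu\|_\infty\le C(h^dE_n+\gamma_nn^{1-r}).$$
The lemma follows from (17). ∎

### Expansion of the residual

For $h|x|\le\delta_0$, write
$$\lambda_j(c+hx)=\sum_{l=0}^{k+1}h^lp_{j,l}(x)+q_j(x).$$
By (6), $gL=h^{-2}\sum_jR_0(hj)\big(\lambda_j(c+h\,\cdot)g\big)$. Expand the translate of $p_{j,l}g$ to order $k+2-l$. The term of order $h^{-1}$ is $-h^{-1}F(c)\cdot\nabla g=0$. We obtain the exact identity
$$gL=\sum_{m=0}^kh^m\mathcal M_mg+\sum_{l=0}^{k+1}T_l+T', \tag{18}$$
where
$$T_l=h^{l-2}\sum_jR_{k+2-l}(hj)(p_{j,l}g),\qquad T'=h^{-2}\sum_jR_0(hj)(q_jg).$$

We estimate the three parts. By (4) and $\mathcal M_0\varphi=0$, the coefficients of $h^0,\dots,h^k$ in $\sum_mh^m\mathcal M_m\psi$ vanish. Therefore
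$$N\Big(\sum_{m=0}^kh^m\mathcal M_mg\Big)\le Ch^{k+1}. \tag{19}$$
Since $N_b(p_{j,l}g)\le C_b|\nabla^l\lambda_j(c)|$, (16) gives
$$N(T_l)\le Ch^k\sum_j|j|^{k+2-l}\,|\nabla^l\lambda_j(c)|\,\min(1,h|j|). \tag{20}$$

For the last part, let
$$\omega_j(t)=\sup\{|\nabla^{k+1}\lambda_j(z)-\nabla^{k+1}\lambda_j(c)|:z\in K,\ |z-c|\le t\}.$$
On the support of $g$, Taylor's formula gives
$$|q_j(x)|+|\nabla q_j(x)|\le Ch^{k+1}(1+|x|)^{k+1}\omega_j(h|x|).$$
By (16) and the rapid decay of $g$ and $\nabla g$,
$$N(T')\le Ch^k\sum_j|j|\int\frac{\omega_j(h+h|x|)}{(1+|x|)^{d+2}}\,dx. \tag{21}$$

## 6. Proofs of the main results

Taylor expansion of $\varphi$ about the centre of each cube gives
$$\|\mathrm{DN}_n-G_{n,0}\|_1=O(h^2). \tag{22}$$

### Proof of Theorem 2

Use $\min(1,h|j|)\le(h|j|)^\alpha$ in (20), and $\omega_j(t)\le M_jt^\alpha$ in (21). With (18) and (19), this gives $N(gL)=O(h^{k+\alpha})$. If $\alpha=0$, dominated convergence in (20) and (21) gives $N(gL)=o(h^k)$.

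Since $r\ge k+2+\alpha$, we also have $n^{3/2-r}=o(h^{k+\alpha})$. Hence
$$E_n=O(h^{k+\alpha}),\qquad\text{and}\qquad E_n=o(h^k)\ \text{ if }\alpha=0. \tag{23}$$
Lemma 9 proves the expansion.

Condition (S) with $r\ge3$ implies H$(1,0)$. By (22),
$$\|\pi_n-\mathrm{DN}_n\|_1=h\cdot h^d\sum_\Lambda|P_1|\varphi+o(h).$$
The Riemann sum converges to $\int|P_1|\varphi$. ∎

### Proof of Theorem 1

*Upper bound.* Take $k=0$ in (18). Under (S), estimates (19)–(21) show that $\mathcal M_0g$, $T_1$ and $T'$ all have $N$-norm $O(h)$. By (16), replacing $g$ by $\varphi$ in $T_0$ also costs $O(h)$. So
$$N(gL-T)\le Ch,\qquad T:=n\sum_j\lambda_j(c)R_2(hj)\varphi. \tag{24}$$
For $|j|>\sqrt n$, apply (16) directly to $R_2(hj)\varphi$. For $|j|\le\sqrt n$, write
$$R_2(hj)\varphi=-\frac{h^3}6(j\cdot\nabla)^3\varphi+R_3(hj)\varphi,$$
and sum the cubic terms before taking norms. The coefficients of a cubic form are bounded by a constant times its maximum modulus on the unit sphere. The same estimates apply to $\nabla T$, so
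$$N_1(T)\le C\Delta_n. \tag{25}$$
Since $r\ge2$, we conclude that
$$E_n\le C(\Delta_n+h). \tag{26}$$
Lemma 9 and (22) give the upper bound.

*Lower bound.* As in the leading term method of [H], we show that $T$ really has size $\Delta_n$. Its Fourier transform is
$$\int e^{i\theta\cdot x}T(x)\,dx=e^{-\theta^T\Sigma\theta/2}\,\Psi(\theta),$$
where
$$\Psi(\theta)=n\sum_j\lambda_j(c)\Big[e^{ih\theta\cdot j}-1-ih\theta\cdot j+\tfrac12h^2(\theta\cdot j)^2\Big].$$
Let $\Delta_n'$ be the first of the two terms defining $\Delta_n$. Since $\cos t-1+t^2/2\ge a\min(t^2,t^4)$,
$$\sum_{l=1}^d\operatorname{Re}\Psi(e_l)\ge a\Delta_n'.$$
Next use $|\sin t-t|\le t^2$ for $|j|>\sqrt n$, and $|\sin t-t+t^3/6|\le t^4$ for $|j|\le\sqrt n$. For $|\theta|=1$ this gives
$$\Big|\operatorname{Im}\Psi(\theta)+\frac h6\sum_{|j|\le\sqrt n}\lambda_j(c)(\theta\cdot j)^3\Big|\le\Delta_n'.$$
These two estimates show that $\Delta_n\le C\max_{|\theta|=1}|\Psi(\theta)|$. So there is a unit vector $\theta$, depending on $n$, with $\big|\int e^{i\theta\cdot x}T\big|\ge a\Delta_n$.

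Choose $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{|x|\le M\}$. Put $f(x)=\zeta(x)e^{i\theta\cdot x}$. By (25), $\int_{|x|>M}|T|\le C\Delta_n/M$. For a large fixed $M$, we therefore have $|\int fT|\ge a\Delta_n$. Since $\Delta_n$ is bounded, (15), (24) and (25) give
$$h^d|\langle gL,f\rangle|\ge a\Delta_n-Ch.$$

The function $f$ has fixed compact support and uniformly bounded derivatives. By (9), $|Lf|\le C$ on $B_\delta$. For $\mu=\tilde\pi-h^dg$, Lemma 7 now gives
$$C\|\mu\|_1\ge|\langle\mu L,f\rangle|\ge h^d|\langle gL,f\rangle|-\|\tilde\pi L\|_1\ge a\Delta_n-Ch.$$
The lower bound follows from (17) and (22).

*The criteria.* Let $\tau(R)=\sum_{|j|>R}|j|^2\lambda_j(c)$. Both $\tau(\sqrt n)$ and the cubic term of $\Delta_n$ are at most $\Delta_n$, which gives necessity. Sufficiency follows from
$$\sum_j\lambda_j(c)|j|^2\min(R^2,|j|^2)=\int_0^R2t\,\tau(t)\,dt$$
and, when $\alpha<1$, from $\sum_{|j|\le R}|j|^3\lambda_j(c)\le\int_0^R\tau(t)\,dt$. ∎

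### Proof of Theorem 3

Insert (23) or (26) in Lemma 9. ∎

### Proof of Corollary 4

The distribution $\mathrm{Po}(nv)$ is stationary for the rates $\lambda_1(z)=v$ and $\lambda_{-1}(z)=z$ on $\Omega=[0,\infty)$. For this process, $\Sigma=v$, $\kappa_1=0$ and $\kappa_3=v$. Apply Theorems 2 and 3 to it with $k=\alpha=1$, and translate by $\lfloor nc\rfloor-\lfloor nv\rfloor$. With $x=h(y-nc)$, the argument of the expansion becomes $x-hs_n$. Thus
$$\mathrm{TP}_n(y)=h\Big[\varphi-hs_n\varphi'-\frac{hv}6\varphi'''\Big](x)+\text{remainder}, \tag{27}$$
where the remainder is $O(h^2)$ in $\ell^1$ and $O(h^3)$ in $\ell^\infty$.

In particular, $\mathrm{TP}_n-G_{n,0}$ is $O(h)$ in $\ell^1$ and $O(h^2)$ in $\ell^\infty$. The first two assertions now follow from Theorems 1 and 3. Next,
$$\Delta_n\le2\sum_j\lambda_j(c)j^2\min(1,h|j|).$$
This is $o(h^\alpha)$ when $r=2+\alpha<3$, by dominated convergence, and $O(h)$ when $r\ge3$. That proves (a) and the local bound in (b).

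Finally, for $r\ge3$, Theorem 2 under H$(1,0)$, together with (5) and (27), gives
$$\pi_n(y)-\mathrm{TP}_n(y)=-h^2\Big[(\kappa_1-s_n)\varphi'+\frac{\kappa_3-v}6\varphi'''\Big](x)$$
up to an error $o(h)$ in $\ell^1$. Sum the absolute values. The Riemann sums converge uniformly over $|s_n|\le1$, and the substitution $x=\sqrt v\,Y$ gives the formula in (b). ∎
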